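\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Eis}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathbf e}
\newcommand{\tp}{\,{}^t\!}

\begin{document}

\title[Multiplicity one for Siegel Eisenstein series]
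{Multiplicity one for Siegel Eisenstein series of arbitrary degree, level, and character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walling proved that the Siegel Eisenstein series of square-free level have a basis of Hecke eigenforms which are distinguished by their eigenvalues. For every degree, level and character we construct a commutative algebra of Hecke operators, equal to the usual one at square-free level, for which the same conclusion holds, and we compute the eigenvalues. In degree at least two we also determine exactly the levels and characters for which the usual Hecke operators can be diagonalized, and those for which they satisfy multiplicity one.
\end{abstract}

\maketitle

\section{Introduction}

Elliptic Eisenstein series of square-free level are completely sorted by the Hecke operators: there is a basis of eigenforms, and no two of its members have the same eigenvalues. When a high power of a prime $q$ divides the level, $T(q)$ acquires Jordan blocks (see, e.g., \cite{DK}). The same happens for cusp forms, where Pizer \cite{Pi} proposed to repair the defect by changing the operators at the bad primes. Baruch and Purkait \cite{BP} later used double cosets lying in a compact subgroup of $GL_2(\Q_q)$ to separate newforms from oldforms.

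Let $\Eis=\Eis_k^{(n)}(N,\chi)$ be the space of Siegel Eisenstein series of degree $n$, weight $k>n+1$, level $N$ and character $\chi$. By work of Evdokimov \cite{Ev} and Freitag \cite{Fr}, the Hecke operators at primes $p\nmid N$ can be diagonalized on $\Eis$, and Walling \cite{W} computed their eigenvalues. For square-free $N$ she diagonalized $\Eis$ with respect to the algebra $\cH$ generated by $T(p)$, $T_j(p^2)$ for \emph{all} primes $p$, found the eigenvalues, and proved multiplicity one \cite[Corollaries 4.3 and 4.5]{W}. The operator $T(q)$ at prime level had been studied by B\"ocherer \cite{Bo}. Dickson \cite{Di} treated Klingen--Eisenstein series of square-free level, Walling \cite{W2} treated half-integral weight and level four times an odd square-free number, and Gunji \cite{Gu} gave an adelic treatment of $T(q)$ at odd prime level. These arguments start from a list of the cusps. At general level such a list is hard to obtain; even in degree $2$, the zero-dimensional cusps for $8|N$ were counted only recently \cite{Sh}.

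Here we remove the hypothesis that $N$ is square-free, without classifying the cusps. Let $q^m\parallel N$. In \S3 we partition the quadratic forms in $n$ variables over $\Z/q^{m-1}\Z$ into \emph{blocks}, which do not depend on the weight. For a block $\sigma$, the operator
$$\Pi_\sigma:\ \sum_Q a(Q)e^{2\pi i\tr Q\tau}\longmapsto\sum_{Q\bmod q^{m-1}\in\sigma}a(Q)e^{2\pi i\tr Q\tau}$$
is a linear combination of double coset operators; it preserves level and character. For odd $q$, a block is a similarity class of forms modulo a specified power of $q$ (Lemma 7.2). The operators $\cT=T(q),T_j(q^2)$ turn out to be triangular with respect to the blocks, so their diagonal parts $\cT^\flat=\sum_\sigma\Pi_\sigma\cT\Pi_\sigma$ commute (Proposition 3.3). The $\cT^\flat$, the $\Pi_\sigma$, and the Hecke operators at primes $p\nmid N$ thus generate a commutative algebra $\cH^\flat$, which acts on all modular forms of level $N$ and character $\chi$. For square-free $N$ there is one block at each prime, and $\cH^\flat=\cH$.

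Our main result (Theorem 5.2) is that \emph{for all $n$, $N$ and $\chi$, the space $\Eis$ has a basis of eigenforms for $\cH^\flat$, no two of which have the same eigenvalues}. An eigenform is indexed by two Dirichlet characters and, for each prime $q|N$, a block $\sigma$ and an integer $d$ with $r\le d\le n$, where $r$ is the rank of $\sigma$. Its eigenvalue under $T_j(q^2)^\flat$ is
$$\sum_{\ell=0}^j\varepsilon_+^{\ell}\varepsilon_-^{j-\ell}\,q^{(d-\ell)(j-\ell)+\ell(2k-1-d+r)}\bbeta_q(d-r,\ell)\bbeta_q(n-d,j-\ell),$$
where $\varepsilon_\pm$ are explicit roots of unity and $\bbeta_q$ is the Gaussian binomial coefficient. Walling's theorem is the case of square-free $N$, where $r=0$. When stated for the values of modular forms at the zero-dimensional cusps, the result holds for all $k>n$, and this range is optimal (Corollary 5.3).

In \S6 we find the exact range of validity of Walling's theorem for $\cH$ itself. Write $q^{c(\psi)}$ for the conductor of a character $\psi$ of $\Z_q^\times$, and for $q^m\parallel N$ set
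\begin{equation}\label{eq:e}
e_q=m-\max\big(1,c(\chi_q^2)\big).
\end{equation}
For $n\ge2$ we prove the following (Theorem 6.1).
\begin{itemize}
\item The largest nilpotent Jordan block of $T(q)$ on $\Eis$ has size $e_q$.
\item $\Eis$ has a basis of eigenforms for $\cH$ if and only if $e_q\le1$ for all $q|N$.
\item $\Eis$ has such a basis with distinct systems of eigenvalues if and only if, for each $q^m\parallel N$, either $m=1$, or $\chi_q$ is primitive and $q^m\ne8$.
\end{itemize}
So at most levels the operators do have to be changed.

All these results include the prime $2$. For odd $q$ we also list the blocks, and the pairs $(\sigma,d)$ that occur, in closed form (Proposition 4.3). For $q=2$ they are determined by a finite computation, which we carry out only as far as \S6 requires. The elementary facts about quadratic forms that we use are collected in \S7.

\section{Notation and Hecke operators}

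Fix $n,k,N\in\Z_+$ and a character $\chi$ modulo $N$ with $\chi(-1)=(-1)^k$. Let $G=GSp_n$, a group of $2n\times2n$ matrices $g=\left(\begin{smallmatrix}A_g&B_g\\C_g&D_g\end{smallmatrix}\right)$ with similitude $\mu(g)$, and let $P$ be the subgroup $C_g=0$. Set
$$u(Y)=\begin{pmatrix}I&Y\\0&I\end{pmatrix},\quad
\overline u(C)=\begin{pmatrix}I&0\\C&I\end{pmatrix},\quad
x(t,A)=\begin{pmatrix}tA&0\\0&\tp A^{-1}\end{pmatrix}.$$
We write $Q[A]=\tp AQA$, and $X\perp X'$ for a block diagonal matrix. The number of $\ell$-dimensional subspaces of $\F_q^a$ is $\bbeta_q(a,\ell)$.

Let $G^+$, $P^+$ be the groups of rational points with $\mu>0$. For $g\in G^+$ set $(f|g)(\tau)=\det(C_g\tau+D_g)^{-k}f(g\tau)$. Let $\M$ be the space of holomorphic Siegel modular forms with $f|\gamma=\chi(\det D_\gamma)f$ for $\gamma\in\Gamma_0(N)$. On the group
$$K_0(N)=\{\kappa\in G(\widehat\Z):\ C_\kappa\equiv0\ (N)\}$$
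define the character $\xi(\kappa)=\overline\chi(\det D_\kappa)$. A vector in a smooth representation of $G(\A_f)$ on which $K_0(N)$ acts through $\xi$ is called a \emph{$\xi$-vector}, and we use the same term locally. We have $G(\A_f)=G^+K_0(N)$, and we identify $f\in\M$ with the function
$$F_f(g\kappa)=\xi(\kappa)\,f|g^{-1}\qquad(g\in G^+,\ \kappa\in K_0(N)).$$
Then $\M$ is the space of $\xi$-vectors, under right translation, among the smooth functions $F$ on $G(\A_f)$ with values in modular forms of weight $k$ which satisfy $F(\gamma g)=F(g)|\gamma^{-1}$ for $\gamma\in G^+$. We write operators on the left.

Throughout, $q$ is a prime with $q^m\parallel N$, $m\ge1$. We factor a character $\psi$ modulo $N$ as $\psi_q\psi'$, with moduli $q^m$ and $N/q^m$. Set $\OO=\Z_q$, let $K=K_0(q^m)\subset G(\OO)$ be the $q$-component of $K_0(N)$, and let $S_d=\Sym_d(\OO)$, with volume $1$. Let $\mathcal L(d,\ell)$ contain one basis matrix $A$, with $\det A=q^\ell$, for each lattice $A\OO^d$ of index $q^\ell$ in $\OO^d$ that contains $q\OO^d$.

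We normalize the Hecke operators as in \cite[\S2]{W}. Those at $p\nmid N$ come from the spherical Hecke algebra of $G(\Q_p)$. The coset representatives in \cite[Proposition 2.1]{W} show that those at $q$ are the double coset operators given on $\xi$-vectors by
\begin{equation}\label{eq:T}
\begin{split}
T(q)v&=\int_{S_n}u(Z)x(q,I)v\,dZ,\\
T_j(q^2)v&=q^{jk}\chi'(q^j)\sum_{A\in\mathcal L(n,j)}\int_{S_n}u(Z)x(1,A)v\,dZ\qquad(1\le j\le n),
\end{split}
\end{equation}
where the matrices act through $G(\Q_q)$. On $\M$ they replace the Fourier coefficient $a(Q)$ by $a(qQ)$ and by $\sum_Aa(Q[A])$ (cf.\ \cite{HW}). Conjugation by $x(t,A)$ maps $u(S_n)$ into itself when $t,A$ are integral. So these operators multiply like the corresponding double cosets of $GL_1\times GL_n$, and hence commute.

\section{Defining the twisting operators}

For $0\le d\le n$, let $S_d^*$ be the lattice of half-integral symmetric matrices over $\OO$, and set
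$$\Y_d=q^{1-m}S_d/S_d,\qquad \cQ_d=S_d^*/q^{m-1}S_d^*.$$
So $\cQ_d$ is the set of quadratic forms in $d$ variables modulo $q^{m-1}$. We call $Q$ and $tQ[A]$ \emph{similar} when $t\in\OO^\times$, $A\in GL_d(\OO)$. Let $\e$ be the character of $\Q_q/\OO$ which equals $e^{2\pi iz}$ for $z\in\Z[1/q]$. For $\varphi:\Y_d\to\C$ and $Q\in\cQ_d$ set
$$\widehat\varphi(Q)=\sum_{Y\in\Y_d}\varphi(Y)\e(-\tr QY).$$

In degree $d$, let $H_d=\{h\in K:\ B_h=0\}$ (with $H_0=\OO^\times$, the group of similitudes). It consists of the products $x(t,A)\overline u(C)$ with $t\in\OO^\times$, $A\in GL_d(\OO)$, $C\in q^mS_d$, and $K=u(S_d)H_d$. The set
$$J_d=u(q^{1-m}S_d)H_d=x(q^{1-m},I)\,K_0(q)\,x(q^{1-m},I)^{-1}$$
is a compact group containing $K$, and $J_d/K=\Y_d$. For $h\in H_d$ and $Y\in q^{1-m}S_d$ we have
\begin{equation}\label{eq:hu}
h\,u(Y)=u(h\langle Y\rangle)h',\qquad h\langle Y\rangle=A_hY(C_hY+D_h)^{-1},
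\end{equation}
where $h'\in H_d$ and $D_{h'}=C_hY+D_h$. This gives an action of $H_d$ on $\Y_d$.

\smallskip\noindent{\bf Definition.}
Let $\cA_d$ be the space of functions $\varphi:\Y_d\to\C$ such that
\begin{itemize}
\item[(A1)] $\varphi(tAY\tp A)=\varphi(Y)$ for $t\in\OO^\times$, $A\in GL_d(\OO)$;
\item[(A2)] $\varphi(Y(I+CY)^{-1})=\overline\chi_q(\det(I+CY))\,\varphi(Y)$ for $C\in q^mS_d$.
\end{itemize}
For a $\xi$-vector $v$ and any function $\varphi$ on $\Y_d$, set $R_\varphi v=\sum_{Y}\varphi(Y)u(Y)v$.

\begin{prop}
For $\varphi\in\cA_d$, the operator $R_\varphi$ takes $\xi$-vectors to $\xi$-vectors. There is a unique partition of $\cQ_d$ such that $\{\widehat\varphi:\varphi\in\cA_d\}$ is the set of functions constant on each part.
\end{prop}

\begin{proof}
The representation of $J_d$ induced from $\xi$ has a basis $u(Y)v_0$, $Y\in\Y_d$, where $v_0$ is a $\xi$-vector. By \eqref{eq:hu},
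$$h\,u(Y)v_0=\overline\chi_q(\det(C_hY+D_h))\,u(h\langle Y\rangle)v_0.$$
Taking $h=x(t,A)$ and $h=\overline u(C)$, we see that $R_\varphi v_0$ is a $\xi$-vector if and only if $\varphi\in\cA_d$. Every $\xi$-vector is the image of $v_0$ under a $J_d$-map, so the first claim follows. Since $R_\varphi R_{\varphi'}=R_{\varphi*\varphi'}$, it also follows that $\cA_d$ is closed under convolution. It contains the delta function at $0$. Thus the $\widehat\varphi$ form a unital algebra of functions on a finite set, which gives the second claim.
\end{proof}

We call the parts of this partition the \emph{blocks} of degree $d$. (The construction is modelled on the duality of translation association schemes \cite{De}.) By (A1), each block is a union of similarity classes. For a block $\sigma$ of degree $n$, set $\Pi_\sigma=R_\varphi$, where $\widehat\varphi$ is the characteristic function $1_\sigma$. These are orthogonal idempotents with sum $1$. For $f\in\M$ we have $R_\varphi f(\tau)=\sum_Y\varphi(Y)f(\tau-Y)$, with $Y$ chosen over $\Z[1/q]$. So $\Pi_\sigma$ is the operator described in \S1.

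For $Q\in\cQ_d$ set
$$\Rad Q=\{y\in\OO^d:\ Q[y+y']\equiv Q[y']\ (q^{m-1})\text{ for all }y'\in\OO^d\}.$$
The \emph{rank} $r(Q)$ is the least number of generators of $\OO^d/\Rad Q$. The \emph{size} $s(Q)$ is the product of $[\OO^d:\Rad Q]$ and the additive order of $Q$. The rank $r(\sigma)$ of a block is the least rank of a member, and members of least size are called \emph{minimal}. For blocks $\sigma,\rho$ of degrees $d,d'$, we write $\sigma\succeq\rho$ if $tQ[A]\in\rho$ for some $Q\in\sigma$, $t\in\OO$, $A\in\OO^{d,d'}$.

\begin{prop}
Let $\sigma,\rho$ be blocks of degrees $d,d'$.
\begin{itemize}
\item[(a)] If $Q\in\sigma$ and $tQ[A]\in\rho$, then for every $Q_1\in\sigma$ there is $g\in GL_d(\OO)$ with $tQ_1[gA]\in\rho$. Hence $\succeq$ is transitive.
\item[(b)] Suppose $d=d'$, $Q\in\sigma$ is minimal, and $tQ[A]\in\rho\succeq\sigma$. Then $A\OO^d+\Rad Q=\OO^d$, and $tQ[A]$ is similar to $Q$. Hence $\succeq$ is a partial order on the blocks of a given degree.
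\item[(c)] The minimal members of $\sigma$ have rank $r(\sigma)$.
\item[(d)] For $i\le d$, the set $\sigma^{(i)}=\{Q\in\cQ_i:\ Q\perp0\in\sigma\}$ is empty if $i<r(\sigma)$, and is a single block, of rank $r(\sigma)$, otherwise.
\end{itemize}
\end{prop}

\begin{proof}
(a) Take $\varphi\in\cA_{d'}$ with $\widehat\varphi=1_\rho$. Write $Y^A=tAY\tp A$, and define $\varphi_A(X)=\sum_{Y^A=X}\varphi(Y)$ for $X\in\Y_d$. Then $\widehat\varphi_A(Q)=1_\rho(tQ[A])$. For $C\in q^mS_d$ and $C'=tC[A]\in q^mS_{d'}$ we have
$$Y^A(I+CY^A)^{-1}=\big(Y(I+C'Y)^{-1}\big)^A,\qquad\det(I+CY^A)=\det(I+C'Y).$$
So $\varphi_A$ satisfies (A2). The average of $\varphi_{gA}$ over $g\in GL_d(\OO)$ satisfies (A1) as well. Hence the volume of $\{g:\ tQ_1[gA]\in\rho\}$ is the same for all $Q_1\in\sigma$. It is positive for $Q_1=Q$.

(b) Set $Q'=tQ[A]$. By (a), some $Q''=t'Q'[A']$ lies in $\sigma$. Lemma 7.1 and the minimality of $Q$ give $s(Q)\ge s(Q')\ge s(Q'')\ge s(Q)$. Now use the case of equality in Lemma 7.1. If $\sigma\succeq\rho\succeq\sigma$, then by (a) we are in this situation for some $t,A$, and so $\rho=\sigma$.

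(c) Take $Q_1\in\sigma$ of rank $r=r(\sigma)$. By Lemma 7.1, $Q_1=Q_1[A]$ for a matrix $A$ of rank $r$. If $Q$ is minimal, then $Q[gA]\in\sigma$ for some $g$, by (a). By (b), $gA\OO^d$ maps onto $\OO^d/\Rad Q$. So $r(Q)\le r$.

(d) The blocks of $Q$ and of $Q\perp0$ are related by $\succeq$ in both directions. So by (a) and (b), $Q,Q'$ lie in the same block if and only if $Q\perp0,Q'\perp0$ do. The rest follows from $r(Q\perp0)=r(Q)$ and the first statement of Lemma 7.1.
\end{proof}

\noindent{\bf Definition.}
For $\cT=T(q)$ or $T_j(q^2)$, set $\cT^\flat=\sum_\sigma\Pi_\sigma\cT\Pi_\sigma$. Let $\cH^\flat$ be the algebra generated by the $\cT^\flat$ and $\Pi_\sigma$ for all primes $q|N$, together with $T(p),T_j(p^2)$ for all primes $p\nmid N$.

\begin{prop}
We have $\Pi_\sigma\cT\Pi_\rho=0$ unless $\sigma\succeq\rho$. The algebra $\cH^\flat$ is commutative, and it equals $\cH$ when $N$ is square-free.
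\end{prop}

\begin{proof}
For $Q\in\cQ_n$, let $\pi_Q$ be the average of $\e(\tr QY)u(Y)$ over $Y\in q^{1-m}S_n$. On $\xi$-vectors, $\Pi_\sigma=\sum_{Q\in\sigma}\pi_Q$. From $x(t,A)u(Y)=u(tAY\tp A)x(t,A)$ we get
$$\pi_Q\,x(t,A)=\pi_Q\,x(t,A)\,\pi_{tQ[A]}$$
for integral $t,A$. With \eqref{eq:T}, this proves the first claim. By Proposition 3.2(b), the commuting operators $\cT$ are therefore block triangular, so their diagonal parts commute. These clearly commute with the $\Pi_\sigma$, and operators at different primes commute. Finally, $\cQ_n$ is a point when $m=1$.
\end{proof}

\section{Siegel Eisenstein series and their local components}

Let $\V=\V(N,\chi)$ be the space of functions $\Phi:G(\A_f)\to\C$ with
$$\Phi(\delta g\kappa)=(\det D_\delta)^k\,\xi(\kappa)\,\Phi(g)\qquad(\delta\in P^+,\ \kappa\in K_0(N)).$$
For $f\in\M$, let $\Phi_f(g)$ be the $0$th Fourier coefficient of $F_f(g)$. Then $\Phi_f\in\V$ records the values of $f$ at the zero-dimensional cusps. Taking the $0$th coefficient commutes with right translation, so $f\mapsto\Phi_f$ commutes with all our operators. For $k>n+1$, the space $\Eis$ of \cite[\S3]{W} consists of the series
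$$\mathbb E_\Phi=\sum_{g\in P^+\backslash G^+}\Phi(g)\,1|g\qquad(\Phi\in\V),$$
and $\Phi_{\mathbb E_\Phi}=\Phi$. The map $\Phi\mapsto\mathbb E_\Phi$ also commutes with translation. So $\Eis$ is stable under $\cH$ and $\cH^\flat$, and is isomorphic to $\V$ as a module over each. We work with $\V$, as Gunji \cite{Gu} does at prime level.

Let $\eta,\nu$ be characters modulo $N$ with $\nu(-1)=(-1)^k$. Define characters $\alpha,\omega$ of $\Q_q^\times$ and $\theta$ of $P(\Q_q)$ by
$$\alpha|_{\OO^\times}=\overline\eta_q,\quad\alpha(q)=\eta'(q),\qquad
\omega|_{\OO^\times}=\overline\nu_q,\quad\omega(q)=q^k\nu'(q),$$
and $\theta(\delta)=\alpha(\mu(\delta))\,\omega(\det D_\delta)$. Let $V_q(\eta,\nu)$ be the space of functions on $G(\Q_q)$ with $\phi(\delta g\kappa)=\theta(\delta)\xi(\kappa)\phi(g)$ for $\delta\in P(\Q_q)$, $\kappa\in K$.

\begin{prop}
We have $\V=\bigoplus_{\eta,\nu}\V_{\eta,\nu}$ with $\V_{\eta,\nu}\cong\bigotimes_{q|N}V_q(\eta,\nu)$, and the operators at $q$ act on the $q$th factor. For $p\nmid N$, the operators $T(p),T_j(p^2)$ are scalars on $\V_{\eta,\nu}$, and $T(p)$ acts by
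$$\eta(p)\prod_{i=1}^n\big(1+\nu(p)p^{k-i}\big).$$
If $k>n$, these numbers determine $\eta$ and $\nu$.
\end{prop}

\begin{proof}
By strong approximation, every $\Phi\in\V$ is left invariant under the subgroup $\mu=\det D=1$ of $P(\A_f)$. So $P(\widehat\Z)$ acts on $\V$ by left translation. As $G(\A_f)=P^+G(\widehat\Z)$, it acts through $(\mu,\det D)$ modulo $N$. Let $\V_{\eta,\nu}$ be the eigenspace for $\overline\eta(\mu)\overline\nu(\det D)$; it is zero unless $\nu(-1)=(-1)^k$. It is the space of $\xi$-vectors in the representation induced from a character of $P(\A_f)$ whose $q$-component is $\theta$. This space factors over the primes, and its factor at $p\nmid N$ is a line.

By \cite[Proposition 2.1(a)]{W}, $T(p)$ is $p^{-n(n+1)/2}$ times a sum of translations by elements of $P(\Q_p)$ of similitude $p$, of which $\bbeta_p(n,i)p^{i(i+1)/2}$ have $\det D=p^{n-i}$. Each of the latter contributes $\eta(p)(p^k\nu(p))^{n-i}$, and summing over $i$ gives the stated product. Letting $p$ run through a class $a$ modulo $N$, we recover the polynomial $\eta(a)\prod_i(1+\nu(a)X^{k-i})$. For $k>n$, its coefficients at $1$ and $X^{k-n}$ are $\eta(a)$ and $\eta\nu(a)$.
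\end{proof}

The eigenvalues at $p\nmid N$ are those found in \cite[\S5]{W}, where formulas for $T_j(p^2)$ are also given.

Now fix $q,\eta,\nu$, and write $V=V_q(\eta,\nu)$, $J=J_n$, $P=P(\Q_q)$. With $E_d=I_d\perp0$, set
$$w_d=\begin{pmatrix}I-E_d&-E_d\\E_d&I-E_d\end{pmatrix}\qquad(0\le d\le n).$$
We have $g\in Pw_dK_0(q)$ if and only if the row space of $(C_g\ D_g)$ is spanned by a coprime pair whose first member has rank $d$ modulo $q$. Conjugating by $x(q^{1-m},I)$, we find that $G(\Q_q)$ is the disjoint union of the cells $Pw_dJ$, and that for $X\in\Sym_d(\Q_q)$,
\begin{equation}\label{eq:cell}
w_du(X\perp0)\in Pw_{d-i}J,
\end{equation}
where $i$ is the number of non-integral elementary divisors of $q^{m-1}X$. Let $V^d$ be the space of $\phi\in V$ supported on $Pw_dJ$. It is stable under each $\Pi_\sigma$, so
$$V=\bigoplus_{\sigma,d}V_{\sigma,d},\qquad V_{\sigma,d}=\Pi_\sigma V^d.$$

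Split $n\times n$ matrices into submatrices $X_{11},X_{12},X_{21},X_{22}$ with $X_{11}$ of size $d$. The group $w_d^{-1}Pw_d$ is defined by the vanishing of $A_{12},B_{11},C_{22},D_{21}$. Its character $\theta_d(\delta)=\theta(w_d\delta w_d^{-1})$ is trivial on unipotent elements, and
\begin{equation}\label{eq:theta}
\theta_d(x(t,A))=\alpha(t)\,\omega(t^d\det A_{11}/\det A_{22})\qquad(A_{12}=0).
\end{equation}
For $\phi\in V$ and $X\in\Sym_d(\Q_q)$, set $\phi_d(X)=\phi(w_du(X\perp0))$. Then
\begin{equation}\label{eq:11}
\phi(w_du(X))=\phi_d(X_{11})\qquad(X\in\Sym_n(\Q_q)).
\end{equation}
Let $L_d$ be the space of functions $\varphi$ on $\Y_d$ such that, for all $h\in H_d$,
\begin{equation}\label{eq:L}
\varphi(h\langle Y\rangle)=\alpha(\mu(h))\,\omega(\det A_h)\,\chi_q(\det(C_hY+D_h))\,\varphi(Y).
\end{equation}
For the elements $h=x(t,A)$, this condition is equivalent to
\begin{equation}\label{eq:equiv}
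\widehat\varphi(tQ[A])=\eta_q\nu_q^d(t)\,\chi_q\nu_q(\det A)\,\widehat\varphi(Q)\qquad(t\in\OO^\times,\ A\in GL_d(\OO)).
\end{equation}

\begin{prop}
\begin{itemize}
\item[(a)] If $d=n$ or $\nu_q=\chi_q$, then $\phi\mapsto\phi_d|_{\Y_d}$ is an isomorphism from $V^d$ onto $L_d$. Otherwise $V^d=0$.
\item[(b)] For $\varphi\in L_d$, the function $|\widehat\varphi|$ is constant on each block of degree $d$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Set $R=w_d^{-1}Pw_d\cap J$. Through $F(g)=\phi(w_dg)$, we identify $V^d$ with the functions on $J$ such that $F(\delta g\kappa)=\theta_d(\delta)\xi(\kappa)F(g)$ for $\delta\in R$, $\kappa\in K$. By \eqref{eq:11}, such a function has the shape $F(u(Y)\kappa)=\xi(\kappa)\varphi(Y_{11})$, with $\varphi$ a function on $\Y_d$.

Let $F$ be any function of this shape. Since $J=R\,u(\Y_d\perp0)K$, it suffices to test its behaviour under $R$ at the points $u(Y\perp0)$. The elements of $R$ are the products $\delta=u(Z)x(t,A)\overline u(C)\in J$ with $Z_{11}=0$, $A_{12}=0$, $C_{22}=0$. Set $h=x(t,A_{11})\overline u(C_{11})\in H_d$. By \eqref{eq:hu} and \eqref{eq:theta},
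\begin{align*}
F(\delta u(Y\perp0))&=\chi_q(\det A_{22})\,\overline\chi_q(\det(C_hY+D_h))\,\varphi(h\langle Y\rangle),\\
\theta_d(\delta)F(u(Y\perp0))&=\nu_q(\det A_{22})\,\alpha(\mu(h))\,\omega(\det A_h)\,\varphi(Y).
\end{align*}
As $h\in H_d$ and $A_{22}\in GL_{n-d}(\OO)$ vary independently, (a) follows.

(b) We work in degree $d$. Define $F(u(Y)\kappa)=\xi(\kappa)\varphi(Y)$ on $J_d$. By \eqref{eq:L}, $F$ transforms on the left under $H_d$ by a unitary character. With $J_d$ of volume $1$, set
$$\Theta(g)=\int_{J_d}\overline{F(g'g)}F(g')\,dg'.$$
Then $\Theta(\kappa g\kappa')=\overline\xi(\kappa\kappa')\Theta(g)$ for $\kappa,\kappa'\in K$. So by \eqref{eq:hu}, the function $Y\mapsto\Theta(u(Y))$ lies in $\cA_d$. On the other hand, $J_d=H_d\,u(q^{1-m}S_d)$ gives
$$\Theta(u(Y))=|\Y_d|^{-1}\sum_{Y'\in\Y_d}\overline{\varphi(Y'+Y)}\varphi(Y').$$
The Fourier transform of this function is $|\Y_d|^{-1}|\widehat\varphi(-Q)|^2$, which is therefore constant on blocks. Blocks are stable under $Q\mapsto-Q$, so (b) follows.
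\end{proof}

We write $\widehat\phi_d$ for the Fourier transform of $\phi_d|_{\Y_d}$.

\begin{prop}
We have $\dim V_{\sigma,d}\le1$. If $0\ne\phi\in V_{\sigma,d}$, then $d\ge r(\sigma)$ and the support of $\widehat\phi_d$ is exactly $\sigma^{(d)}$.

Suppose $q$ is odd and $d\ge r(\sigma)$. Take $Q\in\sigma^{(d)}$ and set $e'=m-\max(1,c(\chi_q\overline\nu_q))$. Then $V_{\sigma,d}\ne0$ if and only if
\begin{itemize}
\item[(1)] $d=n$ or $\nu_q=\chi_q$, and
\item[(2)] $\eta_q\nu_q^d(t)\,\chi_q\nu_q(\det A)=1$ whenever $t\in\OO^\times$, $A\in GL_d(\OO)$ and $tQ[A]\equiv Q\ (q^{e'})$.
\end{itemize}
\end{prop}

\begin{proof}
For $\varphi\in\cA_n$, \eqref{eq:11} gives $(R_\varphi\phi)_d(Y)=\sum_{Y'\in\Y_n}\varphi(Y')\phi_d(Y+Y'_{11})$. Since $\varphi$ is even, it follows that
\begin{equation}\label{eq:Pi}
\widehat{(\Pi_\sigma\phi)}_d(Q)=1_\sigma(Q\perp0)\,\widehat\phi_d(Q).
\end{equation}
So if $V^d\neq0$, the map $\phi\mapsto\widehat\phi_d$ identifies $V_{\sigma,d}$ with the Fourier transforms of elements of $L_d$ that are supported in $\sigma^{(d)}$. By Proposition 3.2(d), this set is empty or a single block. By Proposition 4.2(b), a transform which vanishes at one of its points vanishes on all of it. This proves the first two claims.

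Let $q$ be odd, and suppose $\varphi$ satisfies \eqref{eq:L} for all $h=x(t,A)$. By Lemma 7.2, $\overline u(C)\langle Y\rangle=gY\tp g$ with $\det g=z^{-1}$, where $z\in1+q\OO$ and $z^2=\det(I+CY)$. So \eqref{eq:L} for $h=\overline u(C)$ reads $\chi_q\nu_q(z)\varphi(Y)=\chi_q(z^2)\varphi(Y)$. By the same lemma, this holds for all $C$ exactly when $\varphi$ is supported on $q^{-e'}S_d/S_d$. The Fourier transforms of the elements of $L_d$ are therefore the functions of $Q$ modulo $q^{e'}$ which satisfy \eqref{eq:equiv}. One of them is nonzero at $Q$ if and only if (2) holds. Now use Proposition 4.2(a) and \eqref{eq:Pi}.
\end{proof}

\noindent{\bf Remark.}
Take $(\eta,\nu)=(\chi^n,\overline\chi)$. For every $q|N$, including $q=2$, the delta function at $0$ then lies in $L_n$. So by \eqref{eq:Pi}, for every block $\sigma$ there is $\phi\in V_{\sigma,n}$ with $\widehat\phi_n=1_\sigma$.

\section{Hecke operators on Eisenstein series of arbitrary level}

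Keep the notation of \S4, and set
$$V^{\ge d}=\bigoplus_{d'\ge d}V^{d'},\qquad\varepsilon_+=\chi'\nu'(q),\qquad\varepsilon_-=\chi'\overline{\nu'}(q).$$

\begin{thm}
The operators $T(q)$, $T_j(q^2)$ preserve $V^{\ge d}$. For $\phi\in V^{\ge d}$ and $Q\in\cQ_d$,
\begin{align*}
\widehat{(T(q)\phi)}_d(Q)&=\eta'(q)\nu'(q)^d\,q^{kd-d(d+1)/2}\,\widehat\phi_d(qQ),\\
\widehat{(T_j(q^2)\phi)}_d(Q)&=\sum_{\ell=0}^j\varepsilon_+^\ell\varepsilon_-^{j-\ell}\,q^{(d-\ell)(j-\ell)+\ell(2k-d-1)}\bbeta_q(n-d,j-\ell)\\
&\qquad\cdot\sum_{A\in\mathcal L(d,\ell)}\widehat\phi_d(Q[A]).
\end{align*}
\end{thm}

\begin{proof}
In \eqref{eq:T} we may take each $A$ lower triangular, with powers of $q$ on the diagonal. Consider one term $\phi'=\int_{S_n}u(Z)x(t,A)\phi\,dZ$. We have $u(X)x(t,A)=x(t,A)u(t^{-1}A^{-1}X\tp A^{-1})$. So by \eqref{eq:theta} and \eqref{eq:11}, for every $d$,
\begin{equation}\label{eq:term}
\phi'(w_du(X\perp0))=\theta_d(x(t,A))\int_{S_d}\phi_d\big(t^{-1}A_{11}^{-1}(X+Z)\tp A_{11}^{-1}\big)\,dZ.
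\end{equation}
Let $\phi\in V^{\ge d}$. By \eqref{eq:cell}, $\phi_{d'}$ vanishes identically for $d'<d$. By \eqref{eq:term}, so does $(\cT\phi)_{d'}$ for each of our operators $\cT$. Hence $\cT\phi\in V^{\ge d}$.

Again by \eqref{eq:cell}, $\phi_d$ is supported on $q^{1-m}S_d$, so
$$\widehat\phi_d(Q)=\int_{\Sym_d(\Q_q)}\phi_d(X)\e(-\tr QX)\,dX.$$
The same holds for $\cT\phi$. After a change of variables, the term \eqref{eq:term} contributes
$$\theta_d(x(t,A))\,|t|_q^{d(d+1)/2}\,|\det A_{11}|_q^{d+1}\,\widehat\phi_d(tQ[A_{11}]).$$
For $(t,A)=(q,I)$ this is the first formula.

For $T_j(q^2)$, note that $A_{11}\OO^d$ is the projection of $A\OO^n$ to the first $d$ coordinates, and $A_{22}\OO^{n-d}$ is its intersection with $0\oplus\OO^{n-d}$. Suppose these have indices $q^\ell$ and $q^{j-\ell}$. Given the projection, there are $\bbeta_q(n-d,j-\ell)$ choices for the intersection. Given both, the lattices correspond to the linear maps $A_{11}\OO^d/q\OO^d\to\OO^{n-d}/A_{22}\OO^{n-d}$, of which there are $q^{(d-\ell)(j-\ell)}$. Each lattice contributes $\widehat\phi_d(Q[A_{11}])$ times
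$$q^{jk}\chi'(q^j)\,(q^k\nu'(q))^{2\ell-j}\,q^{-\ell(d+1)}=\varepsilon_+^\ell\varepsilon_-^{j-\ell}q^{\ell(2k-d-1)}.$$
This gives the second formula.
\end{proof}

We can now prove the main result.

\begin{thm}
Let $n,N,\chi$ be arbitrary, and let $k>n$. Then $\V$, and hence $\Eis$ when $k>n+1$, has a basis of simultaneous eigenvectors for $\cH^\flat$, no two of which have the same eigenvalues.

There is one basis vector for each datum $(\eta,\nu,(\sigma_q,d_q)_{q|N})$ with $V_{\sigma_q,d_q}\ne0$ for all $q|N$. Its eigenvalues at $p\nmid N$ are those of Proposition 4.1. For $q|N$ set $\sigma=\sigma_q$, $d=d_q$, $r=r(\sigma)$. The vector is fixed by $\Pi_\sigma$, and its eigenvalues under $T(q)^\flat$ and $T_j(q^2)^\flat$ are
\begin{align*}
\lambda(r,d)&=\begin{cases}\eta'(q)\nu'(q)^d\,q^{kd-d(d+1)/2}&\text{if $r=0$,}\\0&\text{if $r>0$,}\end{cases}\\
\lambda_j(r,d)&=\sum_{\ell=0}^j\varepsilon_+^{\ell}\varepsilon_-^{j-\ell}\,q^{(d-\ell)(j-\ell)+\ell(2k-1-d+r)}\bbeta_q(d-r,\ell)\bbeta_q(n-d,j-\ell).
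\end{align*}
Given $\eta$ and $\nu$, the number $\lambda_1(r,d)$ determines $r$ and $d$.
\end{thm}

\begin{proof}
Fix $q,\eta,\nu$. By Proposition 4.3, $V$ has a basis consisting of one vector $\phi_{\sigma,d}$ from each nonzero $V_{\sigma,d}$. By Proposition 3.3 and Theorem 5.1,
\begin{equation}\label{eq:tri}
\cT\phi_{\sigma,d}\in\bigoplus_{\rho\succeq\sigma,\ d'\ge d}V_{\rho,d'}\qquad(\cT=T(q),\ T_j(q^2)).
\end{equation}
So $\cT$ and $\cT^\flat$ are triangular, with the same diagonal entries. Let $\phi=\phi_{\sigma,d}$, and let $Q$ be a minimal member of $\sigma^{(d)}$. Then $r(Q)=r$ by Proposition 3.2, and $\widehat\phi_d(Q)\ne0$ by Proposition 4.3. By \eqref{eq:Pi}, the diagonal entry at $\phi$ is $\widehat{(\cT\phi)}_d(Q)/\widehat\phi_d(Q)$.

By Proposition 3.2(b), $qQ$ lies in $\sigma^{(d)}$ only if it is similar to $Q$. This happens exactly when $Q=0$, that is, when $r=0$. So the entry for $T(q)$ is $\lambda(r,d)$.

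Now let $A\in\mathcal L(d,\ell)$. By Proposition 3.2(b) and Lemma 7.1, $Q[A]\in\sigma^{(d)}$ if and only if $A\OO^d+\Rad Q=\OO^d$, and then $Q[A]=Q[g]$ with $g\in GL_d(\OO)$. The image of $\Rad Q$ in $\F_q^d$ has dimension $d-r$, so there are $q^{\ell r}\bbeta_q(d-r,\ell)$ such $A$. We claim that $\widehat\phi_d(Q[A])=\widehat\phi_d(Q)$ for each of them. If $r=d$, then $\ell=0$ and we may take $A=I$. If $r<d$, then by Lemma 7.1 the form $Q$ has automorphisms of every determinant in $\OO^\times$. Then \eqref{eq:equiv} forces $\chi_q\nu_q=1$, and the claim follows from \eqref{eq:equiv}. So by Theorem 5.1, the entry for $T_j(q^2)$ is $\lambda_j(r,d)$.

In particular,
$$\lambda_1(r,d)=\varepsilon_+\sum_{i=1}^{d-r}q^{2k-1-i}+\varepsilon_-\sum_{i=d}^{n-1}q^i.$$
Changing $d-r$ changes the first sum by at least $q^{2k-1-n}>q^n$, while the second sum always lies between $0$ and $q^n$. Hence $\lambda_1(r,d)$ determines $d-r$, and then $d$.

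Thus $T_1(q^2)^\flat$ has simple eigenvalues on each space $\Pi_\sigma V$. Its eigenvectors there are eigenvectors for all the $\cT^\flat$, by commutativity. Their tensor products over $q|N$ form a basis of $\V_{\eta,\nu}$. Finally, the eigenvalues of the $T(p)$ determine $(\eta,\nu)$ by Proposition 4.1, those of the $\Pi_\sigma$ determine $\sigma_q$, and that of $T_1(q^2)^\flat$ determines $d_q$.
\end{proof}

Let $\M^0$ be the space of forms in $\M$ that vanish at every zero-dimensional cusp. So $\M/\M^0$ embeds in $\V$, and it is isomorphic to $\Eis$ when $k>n+1$.

\begin{cor}
If $k>n$, then $\M/\M^0$ has a basis of eigenvectors for $\cH^\flat$ with distinct systems of eigenvalues. For $1\le k\le n$ this fails already for $N=21$ and $\chi=\left(\frac{-3}{\cdot}\right)^k$, where $T(7)=T(7)^\flat$ is not diagonalizable on $\M/\M^0$.
\end{cor}

\begin{proof}
The first claim holds for every submodule of $\V$, by Theorem 5.2.

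Let $k\le n$, and let $f$ be the degree $n$ theta series of the sum of $k$ copies of the root lattice $A_2$. It has weight $k$, level $3$, character $\chi$ (see \cite{An}), and constant term $1$. So $\Phi_f$ has a nonzero component in some $\V_{\eta,\nu}$ with $\eta,\nu$ defined modulo $3$. At $q=7$ we then have $\alpha=1$ and $\omega=|\cdot|_q^{-k}$, and the factor of this component at $7$ is the $G(\OO)$-fixed vector $\phi$ with $\phi(w_d)=1$ for all $d$. It suffices to show that $\phi$ is not a sum of eigenvectors of $T(7)$.

Use the values at $w_0,\ldots,w_n$ as coordinates on $V$. The matrix of $T(7)$ is triangular with nonnegative entries. Its diagonal entries are $7^{kd-d(d+1)/2}$, and their maximum $\Lambda$ occurs at both $d=k-1$ and $d=k$. The entry joining these two indices is positive: in \eqref{eq:term} with $d=k$ and $X=0$, the $Z$ of rank $1$ modulo $7$ give points of $Pw_{k-1}J$, by \eqref{eq:cell}. Hence $(T(7)^i\phi)(w_k)\ge b\,i\Lambda^{i-1}$ for some $b>0$ and all $i\geq1$. For a sum of eigenvectors this would be $O(\Lambda^i)$.
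\end{proof}

\section{Diagonalizing the usual Hecke operators}

Recall the integer $e_q$ from \eqref{eq:e}.

\begin{thm}
Let $n\ge2$ and $k>n+1$.
\begin{itemize}
\item[(a)] For $q|N$, the minimal polynomial of $T(q)$ on $\Eis$ is $X^{e_q}$ times a polynomial with simple nonzero roots.
\item[(b)] $\Eis$ has a basis of simultaneous eigenforms for $\cH$ if and only if $e_q\le1$ for all primes $q|N$.
\item[(c)] $\Eis$ has such a basis with distinct systems of eigenvalues if and only if, for each prime $q|N$ with $q^m\parallel N$, either $m=1$, or $\chi_q$ is primitive modulo $q^m$ and $q^m\ne8$.
\end{itemize}
\end{thm}

\begin{proof}
We work with $\V$, and write $c=c(\chi_q)$.

(a) Let $o$ be the block of degree $n$ containing $0$, and let $i_0\geq0$ be least with $q^{i_0}\cQ_n\subseteq o$. We first prove (a) with $i_0$ in place of $e_q$.

By Theorem 5.2 and \eqref{eq:tri}, $T_1(q^2)$ has disjoint spectra on the quotients $V^{\ge d}/V^{\ge d+1}$. It commutes with $T(q)$, so as a $T(q)$-module $V$ is the direct sum of these quotients. Regard the $d$th quotient as a space of functions $F=\widehat\phi_d$. By Theorem 5.1, $T(q)$ sends $F(Q)$ to $\lambda(0,d)F(qQ)$. The functions with $F(0)=0$ form a stable subspace of codimension at most $1$. They vanish on $o^{(d)}$ by Proposition 4.2(b), so $T(q)^{i_0}$ kills them. Hence the minimal polynomial on this quotient divides $X^{i_0}(X-\lambda(0,d))$. On the other hand, by the remark at the end of \S4, the function $F=1-1_o$ occurs for $d=n$ and $(\eta,\nu)=(\chi^n,\overline\chi)$. It is killed by $T(q)^i$ exactly when $i\ge i_0$.

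It remains to show that $i_0=e_q$. For odd $q$ this follows from Lemma 7.2. For $q=2$ it is trivial when $m=1$, and Lemma 7.3 gives
$$i_0=\begin{cases}1&\text{if $(m,c)=(2,0)$ or $m=c\ne3$,}\\2&\text{if $m=c=3$.}\end{cases}$$
These values equal $e_2$, since $\chi_2^2=1$ for $c\le3$ and $c(\chi_2^2)=c-1$ for $c\ge4$. Every remaining case arises from a displayed one by increasing $m$.

So suppose $m>\max(1,c)$, and set $x=x(q,I)$. We have $K_0(q^{m-1})=u(S_n)\,xKx^{-1}$, and $\xi$ is a character of this group. Hence by \eqref{eq:T}, $T(q)$ maps $\V(N,\chi)$ into $\V(N/q,\chi)$. It is onto, as $v\mapsto x^{-1}v$ is a right inverse. Thus
$$T(q)^{i+1}\V(N,\chi)=T(q)^i\V(N/q,\chi)\qquad(i\ge0).$$
Now $i_0$ is the least $i$ for which $T(q)^i$ and $T(q)^{i+1}$ have the same image. So if $i_0$ is positive at level $N/q$, it is larger by one at level $N$, as is $e_q$.

(b) The condition is necessary by (a). Suppose $e_q\le1$. By Lemmas 7.2 and 7.3, we are in one of three cases.
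\begin{itemize}
\item[(i)] $m=1$, or $q$ is odd and $m=c$. There is only one block.
\item[(ii)] $q=2$ and $m=c\ne3$. There is at most one block of each rank.
\item[(iii)] $q$ is odd and $e_q=1$, or $q=2$ and $(m,c)=(2,0)$. The blocks are the similarity classes of forms modulo $q$, with the same ranks.
\end{itemize}
In each case, $\rho\succeq\sigma$ and $r(\rho)=r(\sigma)$ imply $\rho=\sigma$. In case (iii) this follows from Lemma 7.1, since the size of a form modulo $q$ depends only on its rank.

Consider the space on the right of \eqref{eq:tri}. It is stable under all the $\cT$, and so is the hyperplane in it spanned by the basis vectors other than $\phi_{\sigma,d}$. For those vectors, $(r(\rho),d')\ne(r(\sigma),d)$. So by Theorem 5.2, $\lambda_1(r(\sigma),d)$ is a simple eigenvalue of $T_1(q^2)$ on this space, and its eigenvector has nonzero coefficient at $\phi_{\sigma,d}$. By commutativity it is an eigenvector for all the $\cT$. These vectors are related to the $\phi_{\sigma,d}$ by an invertible triangular matrix, so they form a basis of $V$. Now apply Proposition 4.1.

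(c) The stated condition says that each $q|N$ is in case (i) or (ii). Then a block is determined by its rank, so the operators $T(p)$ for $p\nmid N$ and $T_1(q^2)$ for $q|N$ separate the eigenvectors found in (b).

If the condition fails, then either (b) rules out a basis of eigenforms, or some $q$ is in case (iii). In that case the split and the anisotropic binary forms over $\F_q$ give two blocks $\sigma,\rho$ of rank $2$. For $(\eta,\nu)=(\chi^n,\overline\chi)$, both $V_{\sigma,n}$ and $V_{\rho,n}$ are nonzero, as are the factors at the other primes. The diagonal entries in \eqref{eq:tri} depend only on $(r,d)$, so some system of eigenvalues of $\cH$ occurs twice.
\end{proof}

\section{Lemmas}

\begin{lem}
Let $Q\in\cQ_d$ and $r=r(Q)$. Then $Q$ is $GL_d(\OO)$-equivalent to $Q_1\perp0$ with $Q_1\in\cQ_r$. For $t\in\OO$, $A\in\OO^{d,d'}$ we have $s(tQ[A])\le s(Q)$. Suppose $d'=d$.
\begin{itemize}
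\item[(a)] If $A\OO^d+\Rad Q=\OO^d$, then $Q[A]=Q[g]$ for some $g\in GL_d(\OO)$.
\item[(b)] If $s(tQ[A])=s(Q)$, then $A\OO^d+\Rad Q=\OO^d$ and $tQ[A]$ is similar to $Q$.
\end{itemize}
\end{lem}

\begin{proof}
By the elementary divisor theorem we can choose coordinates in which
$$0\oplus\OO^{d-r}\subseteq\Rad Q\subseteq q\OO^r\oplus\OO^{d-r}.$$
Then $Q=Q_1\perp0$, and $Q[A]$ depends only on the first $r$ rows of $A$. In (a) these rows are independent modulo $q$, so we can complete them to an invertible matrix $g$.

If $Ay\in\Rad Q$ then $y\in\Rad(tQ[A])$. So
$$[\OO^{d'}:\Rad(tQ[A])]\le[A\OO^{d'}+\Rad Q:\Rad Q]\le[\OO^d:\Rad Q].$$
The additive order of $tQ[A]$ is at most that of $Q$, and it is smaller if $q|t$ and $Q\ne0$. This proves the inequality. Equality forces $A\OO^d+\Rad Q=\OO^d$, and also $t\in\OO^\times$ or $Q=0$. So (b) follows from (a).
\end{proof}

\begin{lem}
Let $q$ be odd. For $Y\in q^{1-m}S_d$ and $C\in q^mS_d$ we have
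$$Y(I+CY)^{-1}=gY\tp g,\qquad g=(I+YC)^{-1/2}\in GL_d(\OO).$$
If $Y$ has exact denominator $q^i$ with $i\ge1$, then $\det(I+CY)$ runs over $1+q^{m-i}\OO$ as $C$ varies. Two forms lie in the same block if and only if they are similar modulo $q^{e_q}$. The rank of a block is the rank of its members as forms modulo $q^{e_q}$.
\end{lem}

\begin{proof}
Since $YC\equiv0\ (q)$, the binomial series for $g$ converges. We have $\tp g=(I+CY)^{-1/2}$ and $gY=Y\tp g$, which gives the identity. Clearly $\det(I+CY)\in1+q^{m-i}\OO$. As $q$ is odd, there is $y\in\OO^d$ for which $q^iY[y]$ is a unit. For $C=zy\tp y$ the determinant is $1+zY[y]$, so all values occur.

Given (A1), condition (A2) therefore says that $\varphi$ is supported on $q^{-e}S_d/S_d$, where $e=m-\max(1,c(\chi_q))$. Squaring is bijective on $1+q^a\OO$ for $a\geq1$, so $e=e_q$. The $\widehat\varphi$ are thus the similarity-invariant functions of $Q$ modulo $q^{e_q}$. Finally, reduction does not increase the rank, and by Lemma 7.1 a form modulo $q^{e_q}$ has a lift of the same rank.
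\end{proof}

\begin{lem}
Let $q=2$ and $c=c(\chi_2)$.
\begin{itemize}
\item[(a)] If $(m,c)=(2,0)$, the blocks are the equivalence classes of quadratic forms over $\F_2$.
\item[(b)] If $m=c\ne3$, two forms $Q,Q'$ lie in the same block if and only if the alternating matrices $2Q$, $2Q'$ modulo $2$ have the same rank. This is also the rank of the block.
\item[(c)] If $m=c=3$ and $d\ge2$, the forms $2x_1x_2$ and $0$ lie in different blocks of degree $d$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Here $YCY$ is integral, so $Y(I+CY)^{-1}\equiv Y$ modulo $S_d$, and (A2) is vacuous.

(b) We have $m\ge2$ and $\chi_2(1+2^{m-1})=-1$. Let $\varphi\in\cA_d$, and suppose $\varphi(Y)\ne0$, where $Y=2^{-i}Y_0$ has exact denominator $2^i$ and $1\le i\le m-1$. For $C=zy\tp y$ with $z\in2^m\OO$, $y\in\OO^d$, we have
$$\det(I+CY)=1+zY[y],\qquad Y(I+CY)^{-1}=Y-\frac{z}{1+zY[y]}\,Yy\tp yY.$$
Suppose some $Y_0[y]$ is odd, and take $z=2^{m-1+i}$. Then $Y$ is fixed modulo $S_d$, and the determinant is $1+2^{m-1}$ modulo $2^m$. This contradicts (A2). So $Y_0$ has even diagonal and an odd entry off the diagonal, and there is $y$ with $Y_0[y]\equiv2\ (4)$.

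Suppose $i\ge2$, so that $m\ge4$, and take $z=2^{m-2+i}$. The determinant is again $1+2^{m-1}$ modulo $2^m$. As $m\ge4$, we can write $(1+zY[y])^{-1}=(1+bY[y])^2$ with $bY[y]\in2^{m-2}\OO$. Then $bY\in2^{m-3}S_d$, so $g=I+bYy\tp y$ lies in $GL_d(\OO)$. Moreover
$$gY\tp g=Y+(2b+b^2Y[y])\,Yy\tp yY=Y(I+CY)^{-1}.$$
Now (A1) and (A2) give $\varphi(Y)=-\varphi(Y)$, a contradiction.

So $\varphi$ is supported on the group of classes $Y=Y_0/2$, where $Y_0\in S_d$ has even diagonal. For such $Y$ and $C\in2^mS_d$, the matrix $YCY$ is integral, and $\det(I+CY)\equiv1+\tr CY\equiv1\ (2^m)$. Hence $\cA_d$ consists of all $GL_d(\OO)$-invariant functions on this group. Their Fourier transforms are the invariant functions of $2Q$ modulo $2$, and alternating matrices are classified by their rank. If this rank is $2a$, then $r(Q)\ge2a$, with equality for $Q=x_1x_2+\cdots+x_{2a-1}x_{2a}$.

(c) By Proposition 3.2(d) we may assume $d=2$. For $4Y=\left(\begin{smallmatrix}2a&b\\b&2a'\end{smallmatrix}\right)$ with $a,a'\in\OO$ and $b\in\OO^\times$, set
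$$\varphi(Y)=\chi_2(-\det4Y)=(-1)^{aa'},$$
and set $\varphi(Y)=0$ for all other $Y\in\Y_2$. The second expression shows that $\varphi$ is well defined modulo $S_2$. Since $\chi_2^2=1$, the first shows that (A1) holds. We have $CY\equiv0\ (2)$ for $C\in8S_2$, so $4Y(I+CY)^{-1}\equiv4Y\ (2)$, and the first expression gives (A2) as well. Thus $\varphi\in\cA_2$. Summing over $a,a'\in\{0,1\}$ and $b=\pm1$, we find $\widehat\varphi(0)=4$ and $\widehat\varphi(2x_1x_2)=-4$.
\end{proof}

\end{document}
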